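\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\noindent\textit{Proof}:~}{\hfill$\square$\vskip 2mm}

\def\aut#1{\mathrm{Aut}(#1)}
\def\qaut#1{\mathrm{QAut}(#1)}
\def\ann#1{\mathrm{Ann}(#1)}
\def\ip#1#2{\langle #1,\,#2\rangle}
\def\EO{\mathrm{EO}}
\def\Z{\mathbb Z}
\def\Ftwo{\mathbb F_2}
\def\mx{\mathfrak m}
\def\eps{\varepsilon}

\begin{document}
\title{\textbf{Automorphism Groups of Octonionic Moufang Loops over
Commutative Rings and Arbitrary Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be an octonion algebra over a commutative ring $R$, and $M(C)$ the
Moufang loop of its elements of norm one modulo scalars. If $R$ is a field,
then $\aut{M(C)}$ is the group of ring automorphisms of $C$, whether $C$ is
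split or not. If $C$ is split and $R$ is arbitrary, then $\aut{M(C)}$ is
$G_2(R)\rtimes\qaut{R}$, where $\qaut{R}$ consists of the permutations of $R$
that fix $0$ and $1$ and preserve the ternary operation $(1-r)a+rb$. This group
equals $\aut{R}$ when $R$ is reduced or has no residue field $\Ftwo$, but it is
larger for $R=\Z/8$. We also decide when two of the split loops are isomorphic.
The proofs recover the scalars from the reflections of the norm form.
\end{abstract}

\section{Introduction}

\noindent This paper draws on loops, octonion algebras and orthogonal groups
over rings, so we first collect what is needed from each subject. Full accounts
are in \cite{Hall}, \cite{SprVel}, \cite{GPR} and \cite{Preusser}. Rings of
scalars are commutative and associative, with $1\ne0$.

A \emph{loop} is a set with a multiplication that has a neutral element and
bijective left and right translations. It is a \emph{Moufang loop} if it
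satisfies $(xy)(zx)=(x(yz))x$. Any two elements of a Moufang loop generate a
group.

An \emph{octonion algebra} over $R$ is a unital $R$-algebra $C$, projective of
rank $8$, with a multiplicative quadratic form $N$ whose polar form
$\ip{x}{y}=N(x+y)-N(x)-N(y)$ is nonsingular. With $t(x)=\ip{x}{1}$ and
$\bar x=t(x)-x$ we have $x^2=t(x)x-N(x)$ and $\ip{x}{y}=t(\bar xy)$. Elements of
norm one will be called \emph{unit vectors}. They form a Moufang loop, whose
quotient by $\mu(R)=\{\lambda\in R\mid\lambda^2=1\}$ is denoted by $M(C)$. We
write $[x]$ for the class of $x$. A ring isomorphism of octonion algebras is
semilinear and respects the norm, so it induces an isomorphism of the loops. Two
vectors are \emph{independent} if they are linearly independent modulo every
maximal ideal; they are then a basis of a direct summand.

The \emph{split} octonion algebra $O(R)$ of Zorn vector matrices has a basis
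$e_i$, $f_i$ ($0\le i\le3$) with
\[
 N\Bigl(\sum p_ie_i+q_if_i\Bigr)=\sum p_iq_i,\qquad 1=e_0+f_0 .
\]
We call these eight vectors \emph{basic}, and put $H_i=Re_i+Rf_i$ and
$a_i=e_i+f_i$. The $H_i$ are the \emph{planes}. The group of linear
automorphisms of $O(R)$ is $G_2(R)$, and the group of ring automorphisms is
$G_2(R)\rtimes\aut{R}$. We abbreviate $M(O(R))$ to $M(R)$. Over a field, an
octonion algebra is either split or a division algebra.

Paige \cite{Paige} showed that $M(F)$ is simple for every field $F$.
Vojt\v{e}chovsk\'y \cite{Vojtech} determined $\aut{M(\Ftwo)}$, and Nagy and
Vojt\v{e}chovsk\'y \cite{NV} proved that $\aut{M(F)}\cong G_2(F)\rtimes\aut{F}$
when $F$ is perfect. This is the most general result on these groups known to
us. Its proof passes to the group with triality $D_4(F)$. Automorphisms of
groups of type $D_4$ have also been classified over infinite fields
\cite{Humphreys}, over rings containing $1/2$ \cite{Bunina,Gvozdevsky}, and for
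anisotropic forms \cite{Hahn,Weisfeiler}, and the corresponding special cases of
our theorems can presumably be reached along the same route. We use none of
these classifications and assume nothing about $2$.

We show in Theorem \ref{Th:Fields} that, for all octonion algebras over all
fields, every isomorphism of the loops comes from a ring isomorphism. Over rings
this statement is false, even for split algebras. To correct it, call a map
$\theta:R\to S$ a \emph{quasi-homomorphism} if $\theta(0)=0$, $\theta(1)=1$ and
\begin{equation}\label{Eq:Quasi}
 \theta\bigl((1-r)a+rb\bigr)=(1-\theta(r))\theta(a)+\theta(r)\theta(b)
\end{equation}
for all $r$, $a$, $b\in R$. A bijective one is a \emph{quasi-isomorphism}, and
those from $R$ to itself form a group $\qaut{R}$. Theorem \ref{Th:Main}
describes all isomorphisms $M(R)\to M(S)$ and shows that
$\aut{M(R)}\cong G_2(R)\rtimes\qaut{R}$ for every $R$.

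Our tool is the orthogonal group. For a unit vector $x$, the \emph{reflection}
\[
 \sigma_x(y)=y-\ip{y}{x}x=-x\bar yx
\]
acts on $M(C)$ as the loop word $y\mapsto xy^{-1}x$. Let $W$ be the group
generated by these reflections. When $N(\delta)=\ip{\delta}{v}=0$, we also have
the \emph{Eichler transformation}
\[
 E(\delta,v)\,y=y+\ip{y}{v}\delta-\ip{y}{\delta}v-N(v)\ip{y}{\delta}\delta .
\]
It is an isometry, $E(\delta,v+w)=E(\delta,v)E(\delta,w)$,
$E(r\delta,v)=E(\delta,rv)$, and $E(\delta,v)=\sigma_{v+\delta}\sigma_v$ if $v$
is a unit vector.

Let $C=O(R)$. The maps $E(\eps,r\zeta)=E(\zeta,-r\eps)$, where $r\in R$ and
$\eps$, $\zeta$ are basic vectors from different planes, generate the
\emph{elementary orthogonal group} $\EO$, which is perfect. It lies in $W$,
since $E(\eps,r\zeta)=E(\eps,a_k+r\zeta)E(\eps,a_k)^{-1}$ for a third plane
$H_k$. We need the \emph{sandwich theorem} \cite[Section 6]{Preusser}: if a group
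$\Gamma$ of isometries of $O(R)$ is normalized by $\EO$, then there is an ideal
$I$ of $R$, the \emph{level} of $\Gamma$, such that $\Gamma$ contains all
$E(\eps,r\zeta)$ with $r\in I$ and every element of $\Gamma$ is scalar modulo
$I$.

The idea of the paper is that a loop homomorphism respects reflections and also
the inner products $0$ and $\pm1$, which correspond to elements of order $2$ and
$3$. In the split case this forces it to preserve certain affine lines, and
\eqref{Eq:Quasi} records its effect on them.

\section{The Twists}

\noindent We first construct loop isomorphisms that need not be semilinear. The
\emph{defect} of a quasi-homomorphism $\theta$ is $\eta=2-\theta(2)$. An element
$\eta\in S$ is \emph{twisting} if $\eta^2=0$ and $\eta(s^2-s)=0$ for all
$s\in S$. Taking $s=2$ shows that $2\eta=0$. If $S$ is reduced, then $0$ is the
only twisting element. The same holds if $S$ has no residue field $\Ftwo$, for
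then the elements $s^2-s$ generate the unit ideal.

\begin{lemma}\label{Lm:Quasi}
Let $\theta:R\to S$ be a quasi-homomorphism with defect $\eta$. Then $\theta$ is
multiplicative, $\theta(1-a)=1-\theta(a)$, and
\[
 \theta(a+b)=\theta(a)+\theta(b)-\eta\theta(a)\theta(b),\qquad
 \eta\theta(a^2-a)=0,\qquad \eta^2=2\eta .
\]
If $\eta(s^2-s)=0$ for all $s\in S$, then $\eta$ is twisting. This is so when
$\theta$ is onto.
\end{lemma}

\begin{proof}
The cases $a=0$ and $(a,b)=(1,0)$ of \eqref{Eq:Quasi} give the first two claims.
The case $(a,b)=(1,2)$ gives $\theta(1+r)=1+(1-\eta)\theta(r)$, and then the case
$b=a+1$ gives the addition law. Comparing $\theta(a+a)$ with
$\theta(2)\theta(a)$, we get $\eta\theta(a)(1-\theta(a))=0$, whence
$\eta\theta(a^2-a)=0$. Since $0=\theta(1-1)=1+(1-\eta)\theta(-1)$ and
$\theta(-1)^2=1$, we have $(1-\eta)^2=1$, that is, $\eta^2=2\eta$. Finally, if
$\eta(s^2-s)=0$ for all $s$, then $\eta^2=2\eta=0$.
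\end{proof}

For a twisting element $\eta\in S$, let $S^{(\eta)}$ be the set $S$ with its old
multiplication and the addition $a\oplus b=a+b+\eta ab$. This is a ring: both
bracketings of $a\oplus b\oplus c$ equal $a+b+c+\eta(ab+bc+ca)$, the opposite of
$a$ is $-a+\eta a$, and distributivity follows from $\eta c^2=\eta c$. Since
$(1-r)a\oplus rb=(1-r)a+rb$, the identity map $\iota:S\to S^{(\eta)}$ is a
quasi-isomorphism. If $\theta:R\to S$ has defect $\eta$, then $\iota\theta$ is a
ring homomorphism.

Let $\Lambda$ be Coxeter's order of integral Cayley numbers \cite{Coxeter}. It
is an octonion algebra over $\Z$ whose norm form is the positive definite
lattice $E_8$, and it splits over the $2$-adic integers \cite{BlijSpr}. Fix an
identification $\Lambda/4\Lambda=O(\Z/4)$. Reduction modulo $2$ maps the $240$
unit vectors of $\Lambda$ two-to-one onto the $120$ unit vectors of $O(\Ftwo)$,
so that $M(\Lambda)\cong M(\Ftwo)$, as observed in \cite{Paige}. For each unit
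vector $a\in O(\Ftwo)$ choose a unit vector $\kappa(a)\in\Lambda$ above it. If
$t(a)=1$, choose the sign so that $t(\kappa(a))=-1$. Then
$\kappa(a)\kappa(b)=\pm\kappa(ab)$.

Let $\ell:\Ftwo\to\{0,1\}\subset\Z/4$ be the obvious lift. Maps of scalars are
applied to vectors coordinatewise. Write $\kappa(a)\equiv\ell(a)+2c(a)\pmod 4$.
Every function on $\Ftwo^8$ is polynomial, so we may take $c$ to be a fixed
$8$-tuple of integer polynomials in the coordinates. For a quasi-isomorphism
$\theta:R\to S$ with defect $\eta$ and a unit vector $x\in O(R)$, put
\[
 \tau_\theta(x)=\theta(x)+\eta\,c(\theta(x)).
\]

\begin{proposition}\label{Pr:Twist}
The map $\tau_\theta$ induces an isomorphism $M(R)\to M(S)$, and
$\tau_{\theta_2\theta_1}=\tau_{\theta_2}\tau_{\theta_1}$. Let $x$, $y$ be unit
vectors of trace $-1$ such that the pairs $x,y$ and $x^{-1},y$ are both
independent. Then $\tau_\theta x$ and $\tau_\theta y$ have trace $-1$, and
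$\ip{\tau_\theta x}{\tau_\theta y}=\theta(\ip{x}{y})$.
\end{proposition}

\begin{proof}
Let $B$ be the quotient of $R$ by the ideal generated by all $r^2-r$, and let
$r\mapsto\dot r$ be the projection. By Stone's theorem, $B$ is the ring of
locally constant $\Ftwo$-valued functions on the space $X$ of ring homomorphisms
$\chi:R\to\Ftwo$ (possibly $X=\emptyset$ and $B=0$). By Lemma \ref{Lm:Quasi},
the rule $\nu(\dot r)=\eta\theta(r)$ defines an additive map $\nu:B\to S$ with
$\nu(\dot rb)=\theta(r)\nu(b)$.

Let $\tilde R$ be the ring of pairs $(r,f)$, where $r\in R$ and $f:X\to\Z/4$ is
locally constant with $f\equiv\dot r\pmod2$. Then $f=\ell(\dot r)+2b$ for a
unique $b\in B$, and we set $\tilde\theta(r,f)=\theta(r)+\nu(b)$. If two pairs
have data $(r_1,b_1)$ and $(r_2,b_2)$, then their sum and product have data
\[
 (r_1+r_2,\ b_1+b_2+\dot r_1\dot r_2)\quad\text{and}\quad
 (r_1r_2,\ \dot r_1b_2+\dot r_2b_1).
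\]
Lemma \ref{Lm:Quasi} and $\eta^2=0$ now show that $\tilde\theta:\tilde R\to S$
is a ring homomorphism.

For a unit vector $x\in O(R)$, the pair
$\tilde x=(x,\ \chi\mapsto\kappa(\chi x))$ is a unit vector of $O(\tilde R)$. As
$\theta$ is a ring homomorphism modulo $\eta$, we have
$\tilde\theta(\tilde x)=\theta(x)+\eta\theta(c(x))=\tau_\theta(x)$. The vectors
$\tilde x\tilde y$ and $\widetilde{xy}$ differ by a scalar $(1,f)$ with values
$f(\chi)=\pm1$, and $\widetilde{\lambda x}=(\lambda,1)\tilde x$ for
$\lambda\in\mu(R)$. These scalars lie in $\mu(\tilde R)$, so $\tau_\theta$
induces a homomorphism $M(R)\to M(S)$.

Let $\theta_1$, $\theta_2$ be composable with defects $\eta_1$, $\eta_2$, and
put $\gamma=\theta_2(\eta_1)$. From $\eta_2\theta_2(\eta_1-\eta_1^2)=0$ we get
$\eta_2\gamma=0$, and then $\theta_2(2\eta_1)=0$ gives $2\gamma=0$. Hence the
defect of $\theta_2\theta_1$ is $2-\theta_2(2+\eta_1)=\eta_2+\gamma$. With
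$z=\theta_2\theta_1(x)$ we find $\theta_2(\tau_{\theta_1}x)=z+\gamma c(z)$, and
so $\tau_{\theta_2}\tau_{\theta_1}x=z+(\gamma+\eta_2)c(z)
=\tau_{\theta_2\theta_1}x$. In particular, $\tau_{\theta^{-1}}$ is inverse to
$\tau_\theta$.

Finally, let $x$, $y$ be as in the statement. Then
$t(\tilde x)=t(\tilde y)=-1$ by the choice of signs. For $\chi\in X$ put
$u=\kappa(\chi x)$ and $v=\kappa(\chi y)$. By independence, $v\ne\pm u$ and
$v\ne u^{-1}$. The first condition gives $|\ip{u}{v}|\le1$. If $\ip{u}{v}=-1$,
then $N(1+u+v)=0$ and $v=-1-u=u^{-1}$, which is excluded. Thus
$\ip{u}{v}\in\{0,1\}$, and $\ip{\tilde x}{\tilde y}=(r,\ell(\dot r))$ with
$r=\ip{x}{y}$. Its image under $\tilde\theta$ is $\theta(r)$.
\end{proof}

\section{The Invariant}

\noindent We now go in the opposite direction and attach a quasi-homomorphism to
a homomorphism $\varphi:M(R)\to M(C')$, where $C'$ is any octonion algebra over
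$S$. For a unit vector $x\in O(R)$, let $x'$ denote a representative of
$\varphi[x]$. We call $\varphi$ \emph{nondegenerate} if $1$ and $(1+e_1)'$ are
independent.

An isometry $g'$ of $C'$ \emph{covers} $g\in W$ if $\varphi[gx]=[g'x']$ for all
unit vectors $x$. Since $\sigma_{x'}$ covers $\sigma_x$, every $g\in W$ has a
cover. For an ideal $K$ of $S$, let $\Gamma(K)$ consist of those $g\in W$ that
have a cover congruent to the identity modulo $K$. This is a normal subgroup of
$W$, and we denote its level by $I(K)$. It contains $\sigma_x\sigma_y$ whenever
$x'$ and $y'$ are proportional modulo $K$, and
$[\Gamma(K),\Gamma(K)]\le\Gamma(K^2)$.

We will use the following observation several times.
\begin{itemize}
\item[$(*)$] If $x$ is a unit vector, $u$ is a combination of pairwise
orthogonal basic vectors, and $x+u\in Rx$, then $u=0$.
\end{itemize}
Indeed, if $u=\lambda x$, then $\lambda$ annihilates the coordinates of $x$ at
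the remaining basic vectors. These generate the unit ideal because $N(x)=1$.

\begin{lemma}\label{Lm:Angles}
Let $\varphi$ be nondegenerate, and let $x$, $y$ be independent unit vectors.
Then $x'$, $y'$ are independent. If $\ip{x}{y}=0$, then $\ip{x'}{y'}=0$. If
$\ip{x}{y}=\pm1$, then $\ip{x'}{y'}\in\mu(S)$.
\end{lemma}

\begin{proof}
Suppose that $x'$, $y'$ are dependent modulo a maximal ideal $\mx$, so that
$\sigma_x\sigma_y\in\Gamma(\mx)$. Modulo every maximal ideal of $R$ the map
$\sigma_x\sigma_y-1$ has rank $2$, so it is not scalar. Hence $I(\mx)=R$ and
$\EO\le\Gamma(\mx)$. As $1+e_1=E(e_1,e_0)1$, the vector $(1+e_1)'$ is scalar
modulo $\mx$, a contradiction.

Put $w=x^{-1}y$. Then $1$, $w'$ are independent, and we may take
$t(w')=\ip{x'}{y'}$. Every unit vector $v$ satisfies $v^2=t(v)v-1$ and
$v^3=(t(v)^2-1)v-t(v)$. If $t(w)=0$, then $w^2$ is scalar. Hence so is $(w')^2$,
and $t(w')=0$. If $t(w)=\pm1$, then $w^3$ is scalar, and in the same way
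$t(w')^2=1$.
\end{proof}

\begin{lemma}\label{Lm:Ann}
\emph{(i)} Let $\varphi$ be injective, and suppose that $\varphi[x]=[1+w]$ with
$w\in\ann{K}C'$. Then $I(K)x\subseteq R1$.

\emph{(ii)} Every isomorphism $M(R)\to M(S)$ is nondegenerate.
\end{lemma}

\begin{proof}
(i) Let $r\in I(K)$, and let $\eps\in H_i$ be basic with $i\ne0$. Let $v$ be
either a basic vector in some $H_j$ with $j\ne0,i$, or the vector $e_0-f_0$.
Then $g=E(\eps,rv)$ fixes $1$ and has a cover $g'\equiv1\pmod K$. So
$g'1=\lambda\in\mu(S)$ with $\lambda\equiv1\pmod K$, and $g'w=w=\lambda w$.
Therefore $g'(1+w)=\lambda(1+w)$, and $gx\in Rx$ by injectivity. For basic $v$
we have $gx-x=r\ip{x}{v}\eps-r\ip{x}{\eps}v$, and $(*)$ gives
$r\ip{x}{\eps}=0$. For $v=e_0-f_0$ we then have $gx-x=r\ip{x}{v}\eps$, and $(*)$
gives $r\ip{x}{e_0-f_0}=0$. Hence $rx\in R1$.

(ii) Let $K$ be the ideal generated by the coordinates of $(1+e_1)'$ in the free
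module $O(S)/S1$. We must show that $K=S$. Since
$\sigma_{1+e_1}\sigma_1\in\Gamma(K)$, we get $I(K)=R$ as in Lemma
\ref{Lm:Angles}. As $\EO$ is perfect, $\EO\le\Gamma(K^2)$, so $(1+e_1)'$ is
scalar modulo $K^2$. Thus $K=K^2$, and the finitely generated ideal $K$ is
generated by an idempotent $\omega$. By (i), the preimage of
$[1+(1-\omega)e_1]$ is $[1]$. Hence $\omega=1$.
\end{proof}

For the rest of this section $\varphi$ is nondegenerate.

\begin{lemma}\label{Lm:Line}
Let $(a,\delta)$ be the image of $(a_0,e_1)$ under an isometry of $O(R)$. Then
$(a+r\delta)'\in Sa'+S(a+\delta)'$ for every $r\in R$.
\end{lemma}

\begin{proof}
Only inner products and independence will be used, so we may take
$(a,\delta)=(a_0,e_1)$. Let $z_1,\dots,z_4$ be the basis $a_2$, $a_3$,
$a_2+e_3$, $a_3+e_2$ of $H_2+H_3$, and let $z_1^*,\dots,z_4^*$ be the dual
basis. Put $y_j=z_j^*+e_1+(1-N(z_j^*))f_1$ for $j\le4$, and
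\[
\begin{array}{c|cccc}
 j&5&6&7&8\\ \hline
 z_j&e_0-f_0+a_2+a_3&a_2+e_1&a_1&a_1+e_0\\
 y_j&a_1+e_0&a_1&a_0+e_1&a_0
\end{array}
\]
All these are unit vectors, $\ip{z_i}{y_j}=0$ for $i<j$, and
$\ip{z_j}{y_j}=\pm1$. For $i\le j$ the pair $z_i$, $y_j$ is independent, because
one of the two vectors has a coordinate $\pm1$ where the other has $0$. By Lemma
\ref{Lm:Angles}, the matrix $(\ip{z_i'}{y_j'})$ is triangular with invertible
diagonal. So the $y_j'$ form a basis of $C'$, and the orthogonal complement of
$z_1',\dots,z_6'$ is $Sy_7'+Sy_8'$. The vector $a_0+re_1$ is orthogonal to, and
independent of, each of $z_1,\dots,z_6$. Its image therefore lies in that
complement.
\end{proof}

Let $V=H_1+H_2+H_3$. For a unit vector $z\in V$, the unit vector $z-e_0$ has
trace $-1$ and is independent of $1$. By Lemma \ref{Lm:Angles}, the class
$\varphi[z-e_0]$ has a unique representative of trace $-1$, which we denote by
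$z^\circ$. Note that $\ip{z-e_0}{y-e_0}=\ip{z}{y}$ for $z$, $y\in V$. The
\emph{invariant} of $\varphi$ is the map $\theta=\theta_\varphi:R\to S$ given by
\[
 \theta(r)=\ip{a_1^\circ}{(a_2+re_1)^\circ}.
\]
The next lemma rests on the classical reduction of vectors by Eichler
transformations.

\begin{lemma}\label{Lm:Pairs}
Let $z$, $y\in V$ be unit vectors. Suppose that there are basic vectors $\eps$,
$\zeta$ in different planes of $V$ with $\ip{z}{\eps}=1$, $\ip{z}{\zeta}=0$ and
$\ip{y}{\zeta}=1$. Then $\ip{z^\circ}{y^\circ}=\theta(\ip{z}{y})$.
\end{lemma}

\begin{proof}
Let $G$ be generated by those generators of $\EO$ whose two basic vectors lie in
$V$. An element $g\in G$ fixes $e_0$ and $1$. After multiplication by a scalar
its cover $g'$ fixes $1$, and then $(gz)^\circ=g'z^\circ$. So it suffices to move
$(z,y)$ by $G$ to $(a_1,a_2+re_1)$, where $r=\ip{z}{y}$.

Let $\eps\in H_i$ and $\zeta\in H_j$, and let $v$ be the component of $z$
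outside $H_i$. Then $E(\eps,v)$ takes $z$ to $a_i$ and fixes $\zeta$, so we may
assume that $z=a_i$. Let $w+re_i$ be the component of $y$ outside $H_j$. Then
$\ip{w}{a_i}=0$, and $E(\zeta,w)$ takes $(z,y)$ to $P_{ij}=(a_i,a_j+re_i)$.

Let $k$ be the third index. The map $E(e_j,-f_k)$ adds $f_k$ to the second
vector of $P_{ij}$ and fixes the first. The new pair satisfies the hypothesis
with $(\eps,\zeta)=(e_i,e_k)$, so $P_{ij}$ and $P_{ik}$ lie in one orbit.
Likewise $E(e_i,-f_k)$ adds $f_k$ to the first vector only, and the new pair
satisfies the hypothesis with $(e_k,e_j)$. So $P_{ij}$ and $P_{kj}$ lie in one
orbit. These two moves connect all six pairs $P_{ij}$.
\end{proof}

\begin{proposition}\label{Pr:Invariant}
The invariant $\theta$ is a quasi-homomorphism. If $i\ne j$ are in $\{1,2,3\}$
and $\eps\in H_j$ is basic, then
\begin{equation}\label{Eq:Line}
 (a_i+r\eps)^\circ=(1-\theta(r))\,a_i^\circ+\theta(r)\,(a_i+\eps)^\circ .
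\end{equation}
If $\varphi$ is injective, then so is $\theta$.
\end{proposition}

\begin{proof}
Lemma \ref{Lm:Angles} gives $\theta(0)=0$. The reflection in $a_2+e_1-e_0$ takes
$a_1-e_0$ to $f_1-a_2$, which is orthogonal to and independent of $1$. Hence
$a_1^\circ-\theta(1)(a_2+e_1)^\circ$ has trace $0$, and $\theta(1)=1$.

The pair $(a_i-e_0,\eps)$ arises from $(a_0,e_1)$ by an isometry that permutes
the basic vectors, followed by $E(e_i,e_0)$. By Lemma \ref{Lm:Line} and a
comparison of traces, \eqref{Eq:Line} holds with some $\beta\in S$ in place of
$\theta(r)$. Let $k$ be the third index, let $\eps^*$ be the other basic vector
of $H_j$, and put $y=a_k+ae_i+(b-a)\eps^*$ with $a$, $b\in R$. Lemma
\ref{Lm:Pairs} applies to $a_i+r\eps$ and $y$, through $e_i$ and $e_k$, for every
$r$. Taking inner products with $y^\circ$ therefore gives
\[
 \theta\bigl((1-r)a+rb\bigr)=(1-\beta)\theta(a)+\beta\theta(b).
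\]
The case $(a,b)=(0,1)$ shows that $\beta=\theta(r)$. This proves
\eqref{Eq:Quasi} and \eqref{Eq:Line}. The last claim follows from
\eqref{Eq:Line}, since the classes $[a_i+r\eps-e_0]$, $r\in R$, are distinct.
\end{proof}

\section{The Automorphisms}

\noindent Two things remain to be shown: that a nonzero defect is the only
obstruction to semilinearity, and that the defect of an isomorphism can be
removed by a twist. Put $b_i=a_i-e_0$ for $i=1,2,3$.

\begin{proposition}\label{Pr:Linear}
Let $\varphi:M(R)\to M(C')$ be nondegenerate, and suppose that its invariant
$\theta$ is additive. Then $\varphi$ is induced by a $\theta$-semilinear ring
homomorphism $T:O(R)\to C'$ that maps a basis to a basis and satisfies
$N(Tx)=\theta(N(x))$.
\end{proposition}

\begin{proof}
\emph{Construction of $T$.} Consider the $15$ vectors $a_i$ and $a_i+\eps$
occurring in \eqref{Eq:Line}, and let $z\ne y$ be two of them. To each basic
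$\zeta\in V$ attach the pair $(\ip{z}{\zeta},\ip{y}{\zeta})\in\{0,1\}^2$. As
$z\ne y$, the nonzero pairs are not all equal, and they do not all come from one
plane. So two distinct nonzero pairs come from different planes, and Lemma
\ref{Lm:Pairs} applies to $(z,y)$ or to $(y,z)$. Hence $\theta$ carries the Gram
matrix of the $16$ vectors $1$, $z-e_0$ to that of the vectors $1$, $z^\circ$.

Among the former is the basis
\[
 1,\ b_1,\ b_1+e_2,\ b_1+f_2,\ b_1+e_3,\ b_1+f_3,\ b_2,\ b_2+e_1
\]
of $O(R)$. The corresponding unit vectors of $C'$ have an invertible Gram
matrix, so they form a basis too. Let $T$ be the $\theta$-semilinear map taking
the first basis to the second. Then $N(Tx)=\theta(N(x))$, and inner products with
the basis show that $T(z-e_0)=z^\circ$ for all $15$ vectors $z$.

Let $Y$ be the set of unit vectors $x$ with $\varphi[x]=[Tx]$, and let $W_0$ be
generated by the $\sigma_x$ with $x\in Y$. By \eqref{Eq:Line}, the set $Y$
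contains $1$ and all the vectors $b_i+r\eps$. Each $g\in W_0$ is covered by its
scalar extension $g_S$, defined by $g_ST=Tg$. In particular, $W_0$ preserves $Y$.

\emph{The group $W_0$ contains $\EO$.} Let $\{i,j,k\}=\{1,2,3\}$, and let
$\eps\in H_j$ and $\zeta\in H_k$ be basic. The map
$E(\eps,rb_i)=\sigma_{b_i+r\eps}\sigma_{b_i}$ lies in $W_0$ and takes $1$ to
$1-r\eps$. Hence $1+R\eps\subseteq Y$ and $E(\eps,r1)\in W_0$ for all $r$. Next,
$E(\eps,-1)$ takes $b_i+r\zeta$ to $b_i+r\zeta+\eps$, so this vector lies in $Y$
and $E(\eps,b_i+r\zeta)\in W_0$. The additive group
$\{v\in H_j^\perp\mid E(\eps,v)\in W_0\}$ thus contains $Rb_i$, $R1$, $H_k$ and,
by symmetry, $H_i$. So it equals $H_j^\perp$, and $\EO\le W_0$.

\emph{Every unit vector $x$ lies in $Y$.} Take basic vectors $u_1$, $u_2$, $u_3$
from three different planes, and write $y_i=\ip{y}{u_i}$ for any vector $y$. The
element $g=E(u_1,x_3u_2)E(u_2,x_1u_3)E(u_3,x_2u_1)$ of $\EO$ acts by
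\[
 gy=y+(x_3y_2-x_2y_3)u_1+(x_1y_3-x_3y_1)u_2+(x_2y_1-x_1y_2)u_3 .
\]
It fixes $x$, so $g_Sx'\in Sx'$. Use the coordinates $Te_i$, $Tf_i$ in $C'$. By
$(*)$ we get $g_Sx'=x'$. Hence every $2\times2$ minor of the pair $Tx$, $x'$ on
two coordinates from different planes vanishes.

Localize $S$ at a maximal ideal. Then $\ip{Tx}{T\eps}$ is invertible for some
basic $\eps$. If $Tx$ has no invertible coordinate in another plane, replace $x$
by $hx$ and $x'$ by $h_Sx'$, where $h=E(\eps,\zeta)$ is a generator of $\EO$. Now
$Tx$ has invertible coordinates in two planes, and the vanishing of the minors
makes $x'$ a multiple of $Tx$. This holds at every maximal ideal, so
$x'\in S\,Tx$. Comparing norms gives $x\in Y$.

\emph{The map $T$ is multiplicative.} For unit vectors $x$, $y$ we now have
$T(xy)=\lambda\,T(x)T(y)$ with $\lambda\in\mu(S)$. If $t(y)=-1$, then $T(xy)$ and
$T(x)T(y)$ both have inner product $-1$ with $Tx$, so $\lambda=1$. The unit
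vectors of trace $-1$ span $O(R)$: they include $-1-b_1$ and seven of the basis
vectors above. Semilinearity finishes the proof.
\end{proof}

\begin{proposition}\label{Pr:Defect}
If $\varphi:M(R)\to M(S)$ is an isomorphism, then the defect $\eta$ of
$\theta=\theta_\varphi$ is twisting.
\end{proposition}

\begin{proof}
Put $K=\ann{\eta}$, and let $r=q^2-q$ with $q\in R$. Then $\theta(r)\in K$ by
Lemma \ref{Lm:Quasi}, so $(a_1+re_2)^\circ\equiv a_1^\circ\pmod K$ by
\eqref{Eq:Line}. Thus $E(re_2,b_1)\in\Gamma(K)$. This map takes $f_1$ to
$f_1+re_2$ and is scalar modulo $I(K)$. Hence $q^2-q\in I(K)$.

Let $\vartheta:S\to R$ be the invariant of $\varphi^{-1}$. Consider the unit
vector
\[
 b_1^{-1}(b_1+\eta e_2)=1+\eta\,b_1^{-1}e_2
\]
of $O(S)$. By \eqref{Eq:Line} for $\varphi^{-1}$, its preimage is represented by
$1-\vartheta(\eta)+\vartheta(\eta)d$, where $d$ represents
$\varphi^{-1}[b_1^{-1}(b_1+e_2)]$. By Lemma \ref{Lm:Angles}, the vectors $1$ and
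$d$ are independent. As $\eta\in\ann{K}$, Lemma \ref{Lm:Ann}(i) yields
$(q^2-q)\vartheta(\eta)=0$ for every $q\in R$. Taking $q=\vartheta(s)$, we obtain
\[
 \vartheta\bigl(\eta s(1-s)\bigr)=\vartheta(\eta)\vartheta(s)(1-\vartheta(s))=0 .
\]
Since $\vartheta$ is injective, $\eta s(1-s)=0$ for all $s\in S$, and Lemma
\ref{Lm:Quasi} applies.
\end{proof}

\begin{theorem}\label{Th:Main}
Let $R$ and $S$ be commutative rings.
\begin{enumerate}
\item[(i)] Every isomorphism $M(R)\to M(S)$ has the form $\tau_\theta g$ for a
unique $g\in G_2(R)$ and a unique quasi-isomorphism $\theta:R\to S$. It is
induced by a ring isomorphism $O(R)\to O(S)$ if and only if $\theta$ is additive.
\item[(ii)] $\aut{M(R)}\cong G_2(R)\rtimes\qaut{R}$. If $R$ is reduced or has no
residue field $\Ftwo$, then $\aut{M(R)}\cong G_2(R)\rtimes\aut{R}$.
\item[(iii)] $M(R)\cong M(S)$ if and only if $S\cong R^{(\eta)}$ for some
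twisting element $\eta\in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi:M(R)\to M(S)$ be an isomorphism. By Lemma \ref{Lm:Angles}, the
vectors $a_1^\circ$ and $(a_2+re_1)^\circ$ satisfy the hypotheses in the last
part of Proposition \ref{Pr:Twist}. Consequently
\begin{equation}\label{Eq:Compose}
 \theta_{\tau_\alpha\varphi}=\alpha\,\theta_\varphi
 \quad\text{for every quasi-isomorphism $\alpha$ with domain $S$.}
\end{equation}
Clearly $\theta_{g\varphi}=\theta_\varphi$ for $g\in G_2(S)$. If $\varphi$ is
induced by an $\alpha$-semilinear ring isomorphism, then $\theta_\varphi=\alpha$.

We claim that the injective map $\theta=\theta_\varphi$ is onto. Its defect
$\eta$ is twisting, so we have $\iota:S\to S^{(\eta)}$. The isomorphism
$\tau_\iota\varphi$ has the additive invariant $\iota\theta$, so it is induced by
a map $T$ as in Proposition \ref{Pr:Linear}. Let $x\in O(S^{(\eta)})$ be a unit
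vector of trace $-1$. Then $x^3=1$, and $\lambda x$ lies in the image of $T$ for
some $\lambda$ with $\lambda^2=1$. Hence so does $x=(\lambda x)^4$. Every
$s\in S^{(\eta)}$ is the inner product of two such vectors, namely $b_1$ and
$b_2+se_1$. So $s$ lies in the image of $\iota\theta$, as claimed.

By \eqref{Eq:Compose}, the invariant of $\tau_\theta^{-1}\varphi$ is the
identity. By Proposition \ref{Pr:Linear}, this automorphism is induced by some
$g\in G_2(R)$, so $\varphi=\tau_\theta g$. In any such expression
$\theta=\theta_\varphi$, again by \eqref{Eq:Compose}. A ring automorphism of
$O(R)$ that is trivial on $M(R)$ fixes every unit vector of trace $-1$. It then
fixes $R\eps$ pointwise for every basic $\eps\in V$, and these elements generate
the ring $O(R)$. So $g$ is unique as well. If $\theta$ is additive, then
$\tau_\theta$ is the coordinatewise ring isomorphism. This proves (i).

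It follows from (i) and \eqref{Eq:Compose} that $\varphi\mapsto\theta_\varphi$ is
a homomorphism $\aut{M(R)}\to\qaut{R}$ with kernel $G_2(R)$. It is split by
$\theta\mapsto\tau_\theta$. If $0$ is the only twisting element of $R$, then
$\qaut{R}=\aut{R}$ by Lemma \ref{Lm:Quasi}. This proves (ii).

By (i) and Proposition \ref{Pr:Twist}, the loops are isomorphic exactly when
there is a quasi-isomorphism $S\to R$. If its defect is $\eta$, then it is a ring
isomorphism $S\to R^{(\eta)}$. Conversely, $R^{(\eta)}$ is quasi-isomorphic to
$R$. This proves (iii).
\end{proof}

Nontrivial twists do occur. For $R=\Z/4$ and $\eta=2$ we have $1\oplus1=0$, so
\[
 M(\Z/4)\cong M\bigl(\Ftwo[\xi]/(\xi^2)\bigr).
\]
For $R=\Z/2^n$ with $n\ge3$, the twisting elements are $0$ and $\eta=2^{n-1}$.
The map $\theta(r)=r+\eta\binom r2$ is a ring isomorphism $R\to R^{(\eta)}$, as
follows from $\binom{r+s}2=\binom r2+\binom s2+rs$ and
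$\binom{rs}2=r^2\binom s2+s\binom r2$. A quasi-automorphism of $\Z/2^n$ is
determined by its defect. Hence
\[
 \aut{M(\Z/2^n)}\cong G_2(\Z/2^n)\rtimes C_2\qquad(n\ge3),
\]
although $\Z/2^n$ has no nontrivial automorphism. Explicitly, $\tau_\theta$ is
$x\mapsto x+2^{n-2}\bigl(x-\kappa(x\bmod2)\bigr)$.

Exceptional automorphisms tied to a small residue field are known for some
groups of low rank \cite{Petechuk,BunMak}. For $n=3$, our map is trivial modulo
$4$ but conjugates $E(2e_1,1)$ to $E(6e_1,1)$. So
\cite[Theorem 1]{Bunina}, which is stated in type $D_4$ with no condition on $2$,
appears to need an exception. Nothing in this paper depends on that point.

\section{The Division Algebras}

\noindent A division algebra has no Eichler transformations, and its loop may
have no elements of order $2$ or $3$. We use commutators of plane rotations
instead, in the spirit of O'Meara \cite{OMeara}, together with the fundamental
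theorems of projective and affine geometry \cite{Berger}. These say that a
collineation between projective spaces, or between affine spaces, of finite
dimension at least $2$ over infinite fields comes from a semilinear bijection of
the underlying vector spaces (in the affine case, those of the projective
completions). This bijection is unique up to a scalar.

Let $C$ be an octonion division algebra over a field $F$. Then $F$ is infinite
and $N$ is anisotropic. The reflection $\sigma_v(y)=y-\ip{y}{v}N(v)^{-1}v$ is
defined for every $v\ne0$, and it normalizes $W$. If $u$, $v$ are independent,
then $\sigma_u\sigma_v-1$ has image $Fu+Fv$ and kernel $(Fu+Fv)^\perp$. We also
note:
\begin{itemize}
\item[$(**)$] The unit vectors are not contained in a finite union of proper
subspaces.
\end{itemize}
Indeed, $\sigma_u(1)$ is a unit vector, and for every linear form $\lambda\ne0$
the polynomial $N(u)\lambda(\sigma_u1)=\lambda(1)N(u)-t(u)\lambda(u)$ in $u$ is
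nonzero.

\begin{lemma}\label{Lm:Span}
Let $\varphi:M(C)\to M(C')$ be an isomorphism, where $C$ and $C'$ are octonion
division algebras. For unit vectors $x$, $y$, $z$, $w\in C$, the vector $w$ lies
in the span of $x$, $y$, $z$ if and only if $w'$ lies in the span of $x'$, $y'$,
$z'$.
\end{lemma}

\begin{proof}
Let $U$ be the span of $x$, $y$, $z$, and suppose that $w\notin U$. We will find
$g\in W$ that fixes $U$ pointwise and satisfies $g^2w\notin Fw$. A cover $g'$ of
$g$ then fixes $x'$, $y'$, $z'$ up to sign. So $(g')^2$ fixes their span
pointwise, but it moves $[w']$. Hence $w'$ is not in that span. The converse
follows by using $\varphi^{-1}$.

The space $D=U^\perp$ has dimension at least $5$. Choose $p\in D$ outside $U$ and
$Fw$, with $\ip{p}{w}\ne0$. By $(**)$, there is a unit vector $u\notin U+Fp$ with
$\ip{u}{p}\ne0$. The unit vectors $u$ and $\sigma_pu$ span $P=Fu+Fp$. Put
$\rho=\sigma_{\sigma_pu}\sigma_u\in W$. Since $P\cap U=0$, we have $D+P^\perp=C$,
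and so $(\rho-1)D=P$. The vectors $v\in D$ with $\rho v=v+p$ therefore form an
affine space of dimension at least $3$.

On this space $N(v+p)=N(v)$, so $\ip{v}{v+p}=2N(v)-N(p)$. This is a nonzero
polynomial function in every characteristic. Choose $v$ in the affine space with
$\ip{v}{v+p}\ne0$ and $v\notin Fp+Fw$, and put
\[
 g=\sigma_{v+p}\sigma_v=\rho\cdot\sigma_v\rho^{-1}\sigma_v\in W .
\]
Then $g$ fixes $U$ pointwise. Moreover $g^2=\sigma_{v_1}\sigma_v$, where
$v_1=\sigma_{v+p}v$ and $v$ span $Fv+Fp$. As $\ip{p}{w}\ne0$, the difference
$g^2w-w$ is a nonzero vector of $Fv+Fp$. This subspace does not contain $w$, so
$g^2w\notin Fw$.
\end{proof}

\begin{theorem}\label{Th:Fields}
Let $C$ and $C'$ be octonion algebras over arbitrary fields $F$ and $F'$. Every
isomorphism $\varphi:M(C)\to M(C')$ is induced by a unique ring isomorphism
$C\to C'$. In particular, $\aut{M(C)}$ is the group of ring automorphisms of $C$.
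\end{theorem}

\begin{proof}
Suppose first that one of the algebras, say $C$, is split. If $F=\Ftwo$, then
$M(C')$ is finite, so $F'$ is finite and $C'$ is split. If $F\ne\Ftwo$, note that
$\varphi$ is nondegenerate because it is injective. For $r\ne0,1$ the element
$\theta_\varphi(r^2-r)$ is invertible, so the defect is $0$ by Lemma
\ref{Lm:Quasi}. Proposition \ref{Pr:Linear} embeds $C$ in $C'$, and again $C'$ is
split. In both cases Theorem \ref{Th:Main} applies.

Now let both be division algebras. For a unit vector $a$, let $\Pi_a$ be the set
of points of the projective space of $C/Fa$ that are represented by unit vectors.
If $u\notin Fa$ and $\ip{u}{a}\ne0$, then $\sigma_ua$ is a unit vector
representing the same point as $u$. So $\Pi_a$ is the whole projective space when
$\mathrm{char}\,F\ne2$. In characteristic $2$, a unit vector $x\ne a$ has
$\ip{x}{a}=N(x+a)\ne0$, so $\Pi_a$ is the affine space complementary to
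$a^\perp/Fa$. By Lemma \ref{Lm:Span}, the map $\varphi$ induces a bijection
$\Pi_a\to\Pi_{a'}$ that preserves collinearity in both directions. Coplanar lines
always meet in a projective space but not in an affine one, so the two spaces are
of the same kind. The bijection is therefore induced by a semilinear bijection
$T_a:C/Fa\to C'/F'a'$.

Take $a=1$ and a unit vector $b\notin Fa$ with $\ip{a}{b}\ne0$. Put $P=Fa+Fb$ and
$P'=F'a'+F'b'$. Both $T_a$ and $T_b$ induce maps $C/P\to C'/P'$. Every point of
the projective space of $C/P$ has a representative $u$ with $\ip{u}{a}\ne0$, and
hence a representative $x=\sigma_ua$ of norm one. Both maps send this point to
the point represented by $x'$. So they are proportional, and after rescaling
$T_b$ they are equal. Since $C$ is the fibre product of $C/Fa$ and $C/Fb$ over
$C/P$, there is a semilinear bijection $T:C\to C'$ inducing $T_a$ and $T_b$. We
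scale it so that $T1=1$. For a unit vector $x\notin P$,
\[
 Tx\in(F'x'+F'a')\cap(F'x'+F'b')=F'x' .
\]

Fix such an $x$. The $F$-linear map $y\mapsto T^{-1}\bigl((Tx)^{-1}T(xy)\bigr)$
fixes $1$, and every unit vector outside $P\cup x^{-1}P$ is an eigenvector of it.
By $(**)$, it is the identity. Thus $T(xy)=T(x)T(y)$ for all $y$. The unit
vectors outside $P$ span $C$, so $T$ is a ring isomorphism. It agrees with
$\varphi$ on these unit vectors. By $(**)$, every unit vector is a product of two
of them, so $T$ induces $\varphi$.

Finally, a ring automorphism of $C$ that is trivial on $M(C)$ fixes $\Pi_1$
pointwise, so it is $F$-linear. All unit vectors are eigenvectors of it, and by
$(**)$ it is the identity.
\end{proof}

The first paragraph of the proof gives a little more. Since $M(F)$ is simple, for
$F\ne\Ftwo$ every nontrivial homomorphism from $M(F)$ to the loop of an octonion
algebra over a field is induced by an embedding of rings. The inclusion
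$M(\Ftwo)\cong M(\Lambda)\subset M(\Lambda\otimes\mathbb Q)$ shows that $\Ftwo$
must be excluded.

We have not treated nonsplit algebras over rings other than fields. There the
loop can be too small to determine the ring. For instance, the unit vectors of
$\Lambda\otimes\Z[\xi]$ are just the $240$ unit vectors of $\Lambda$, and
$\xi\mapsto\xi+1$ fixes them all. We leave open the following question: \emph{Is
every automorphism of $M(C)$ semilinear when $C$ is an octonion algebra over a
local ring whose residue field is not $\Ftwo$}?

\begin{thebibliography}{99}
\bibitem{Berger} M.~Berger, \emph{Geometry I}, Springer, 1987.
\bibitem{BlijSpr} F.~van der Blij and T.~A.~Springer, The arithmetics of octaves
and of the group $G_2$, \emph{Indag. Math.} 21 (1959), 406--418.
\bibitem{Bunina} E.~Bunina, Automorphisms of Chevalley groups of different types
over commutative rings, \emph{J. Algebra} 355 (2012); arXiv:1108.0529.
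\bibitem{BunMak} E.~Bunina and D.~Makadiya, Automorphisms of twisted Chevalley
groups over commutative rings, arXiv:2610.30314.
\bibitem{Coxeter} H.~S.~M.~Coxeter, Integral Cayley numbers, \emph{Duke Math.
J.} 13 (1946), 561--578.
\bibitem{GPR} S.~Garibaldi, H.~Petersson and M.~Racine, \emph{Albert Algebras
over Commutative Rings}, Cambridge University Press, 2024.
\bibitem{Gvozdevsky} P.~Gvozdevsky, Abstract isomorphisms of isotropic root
graded groups over rings, arXiv:2505.04749.
\bibitem{Hahn} A.~J.~Hahn, Cayley algebras and the automorphisms of $PO_8'(V)$
and $P\Omega_8(V)$, \emph{Amer. J. Math.} 98 (1976).
\bibitem{Hall} J.~I.~Hall, Moufang loops and groups with triality are
essentially the same thing, \emph{Mem. Amer. Math. Soc.} 260 (2019), no.~1252.
\bibitem{Humphreys} J.~E.~Humphreys, On the automorphisms of infinite Chevalley
groups, \emph{Canad. J. Math.} 21 (1969), 908--911.
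\bibitem{NV} G.~P.~Nagy and P.~Vojt\v{e}chovsk\'y, Automorphism groups of simple
Moufang loops over perfect fields, \emph{Math. Proc. Cambridge Philos. Soc.} 135
(2003); arXiv:math/0701700.
\bibitem{OMeara} O.~T.~O'Meara, The automorphisms of the orthogonal groups
$\Omega_n(V)$ over fields, \emph{Amer. J. Math.} 90 (1968).
\bibitem{Paige} L.~J.~Paige, A class of simple Moufang loops, \emph{Proc. Amer.
Math. Soc.} 7 (1956), 471--482.
\bibitem{Petechuk} V.~M.~Petechuk, Automorphisms of the groups $SL_3(K)$,
$GL_3(K)$, \emph{Math. Notes} 31 (1982).
\bibitem{Preusser} R.~Preusser, Sandwich classification for $GL_n(R)$,
$O_{2n}(R)$ and $U_{2n}(R,\Lambda)$ revisited, \emph{J. Group Theory} 21 (2018);
arXiv:1705.02415.
\bibitem{SprVel} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan
Algebras and Exceptional Groups}, Springer, 2000.
\bibitem{Vojtech} P.~Vojt\v{e}chovsk\'y, Chevalley groups of type $G_2$ as
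automorphism groups of loops, arXiv:math/0701699.
\bibitem{Weisfeiler} B.~Weisfeiler, Abstract isomorphisms of simple algebraic
groups split by quadratic extensions, \emph{J. Algebra} 68 (1981), 335--368.
\end{thebibliography}

\end{document}
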